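\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title{On Garside monoids with fewer relations than generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gobet generalized the exotic Garside monoid $\langle a,b\mid aba=b^2\rangle$ of the $3$-strand braid group to a family of Garside monoids for the $(n,n+1)$-torus knot groups, with $n$ generators and $n-1$ relations. We characterize all presentations with fewer relations than generators which define a Garside monoid, with no homogeneity assumption. For a presentation of a torus knot group, the criterion is that divisibility be Noetherian and that the two Adian graphs be connected.

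We then list all Garside monoids with two atoms for all torus knot groups. There are three for the trefoil and infinitely many for every other torus knot. Finally, a torus knot group has only finitely many homogeneous Garside monoids with fewer relations than generators, and the $3$-strand braid group has exactly four.
\end{abstract}

\tableofcontents

\section{Introduction}

A Garside group is the group of fractions of a monoid with good divisibility properties, modelled on the positive braid monoid \cite{DP,Garside}. One group may arise from many such monoids, and Bessis raised the problem of classifying them \cite[Section~6.4, Problem~10]{Dual}. Natural test cases are the torus knot groups
\[G(p,q)=\langle\, x,y\mid x^p=y^q\,\rangle,\qquad p,q\geq 2\text{ coprime},\]
the first of which is the braid group $\B_3\cong G(2,3)$.

Starting from the exotic Garside monoid $\langle a,b\mid aba=b^2\rangle$ of $\B_3$, Gobet \cite{Gobet1} proved that
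\[M_n=\langle\,\rho_1,\dots,\rho_n\mid \rho_1\rho_n\rho_i=\rho_{i+1}\rho_n\text{ for }1\leq i<n\,\rangle\]
is a Garside monoid for $G(n,n+1)$, with Garside element $\rho_n^{n+1}$. He later built analogues $\mathcal{M}(n,m)$ for all torus knot groups, and asked for the general framework behind the construction \cite{Gobet2}. Other Garside structures on these and related groups are due to Dehornoy and Paris \cite{DP}, Picantin \cite{Pic1} and Haladjian \cite{Hal}. These works treat explicit families of presentations. On the side of groups, Picantin \cite{Pic2} showed that a non-cyclic one-relator group is Garside exactly when its center is nontrivial. This provides some Garside monoid for the group, but does not say whether a given presentation defines one.

The monoids $M_n$ and $\mathcal{M}(n,m)$, and the torus knot monoids of \cite{DP,Pic1}, all have one more generator than they have relations. So does every Garside monoid with two atoms.

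\begin{question}\label{q}
Which presentations with fewer relations than generators define a Garside monoid?
\end{question}

Throughout, presentations $\langle\cS\mid\cR\rangle$ are finite, and a relation equates two nonempty words in the letters of $\cS$. The \emph{left graph} has vertex set $\cS$ and, for each relation, an edge joining the first letters of its two sides. The \emph{right graph} is defined with last letters. Our main result answers Question~\ref{q}.

\begin{theorem}\label{main}
Let $M$ and $G$ be the monoid and the group defined by a presentation $\langle\cS\mid\cR\rangle$ with $|\cR|<|\cS|$.
\begin{enumerate}
\item The monoid $M$ is Garside if and only if the following three conditions hold:
\begin{enumerate}[\rm(a)]
\item the left and right graphs are connected;
\item the divisibility in $M$ is Noetherian;
\item there is a central element $z\neq1$ of $G$ such that $\chi(z)\neq 0$ for every nonzero homomorphism $\chi\colon G\to\Z$ with $\chi(M)\subseteq\Z_{\geq0}$.
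\end{enumerate}
\item If $M$ is Garside and $G$ is not abelian, then the center of $G$ is infinite cyclic, and one of its generators is a Garside element of $M$.
\item If $G$ is a torus knot group, then $M$ is Garside if and only if {\rm(a)} and {\rm(b)} hold.
\item The groups of fractions of the Garside monoids with fewer relations than generators are exactly the finitely generated groups of cohomological dimension at most $2$ with nontrivial center.
\end{enumerate}
\end{theorem}

For $M_n$, the left graph is a star centered at $\rho_1$, the right graph is a star centered at $\rho_n$, and $\rho_i\mapsto i$ defines a length function. Once the group is identified with $G(n,n+1)$, Gobet's Garside structure and its Garside element follow from the theorem. The same applies to $\mathcal{M}(n,m)$.

Condition (c) only concerns the group and its characters: neither common multiples nor a central element of $M$ are assumed to exist. We also do not assume that $M$ is \emph{homogeneous}, \emph{i.e.}, that it has an additive length function. This matters, as Garside monoids without such a function exist \cite{Pic1}, and it allows us to prove the following classification.

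\begin{theorem}\label{main2}
The Garside monoids with two atoms whose group of fractions is a torus knot group are those listed in Theorem~\ref{two} below. Up to isomorphism, there are three of them for $\B_3$, with relations $a^3=b^2$, $aba=b^2$ and $aba=bab$, and infinitely many for every other torus knot group.
\end{theorem}

The list includes the monoids with relation $(ab)^ta=(baab)^K$, for $t,K\geq2$, whose group is $G(2K+1,2)$. An infinite family of Garside monoids for $G(3,4)$ was found earlier by Picantin \cite{Pic1}. With any number of atoms, we obtain:

\begin{theorem}\label{main3}
Consider the homogeneous Garside monoids for $G(p,q)$ which admit a presentation with fewer relations than generators.
\begin{enumerate}
\item There are finitely many of them up to isomorphism. Their numbers of atoms are exactly the integers from $2$ to $(p-1)(q-1)+1$.
\item For $\B_3$ there are four: the three monoids of Theorem~\ref{main2} and the Birman--Ko--Lee monoid.
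\end{enumerate}
\end{theorem}

Section~\ref{sec:pres} deals with presentations whose two graphs are trees. It rests on Adian's embedding theorem, which Picantin already applied to torus links in \cite{Pic1}. Theorem~\ref{main} is proved in Section~\ref{sec:center}. The main step shows that $M$ meets the center nontrivially, by studying the ends of a tree. This use of ends is inspired by Kielak's theorem that groups with infinitely many ends are not groups of fractions of proper subsemigroups \cite{Kielak}. Sections~\ref{sec:two} and~\ref{sec:hom} contain the proofs of Theorems~\ref{main2} and~\ref{main3}.

\section{Garside monoids and tree presentations}\label{sec:pres}

\subsection{Definitions and properties}

The divisibility in a monoid $M$ is \emph{Noetherian} if there is a map $\ell\colon M\to\Z_{\geq0}$, positive on $M\setminus\{1\}$, with $\ell(gh)\geq\ell(g)+\ell(h)$. For our presentations, this means that every element is represented by finitely many words. It forbids any equality
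\begin{equation}\label{bad}
w=gwh\qquad\text{with } g,h,w\in M,\ (g,h)\neq(1,1).
\end{equation}

A monoid $M$ is \emph{Garside} if it is cancellative, has Noetherian divisibility, has lcms and gcds on both sides, and has a \emph{Garside element}: an element $\Delta$ whose left- and right-divisors coincide, are finite in number and generate $M$. We use the following standard facts \cite{DP,Garside}. A Garside monoid embeds in its group of fractions, which has the same presentation. Some power of $\Delta$ is central, and every element of the group is sent into $M$ by a large enough power of $\Delta$. The monoid is presented by its atoms, with one relation for each pair of atoms, expressing their right-lcm.

\subsection{Tree presentations}

A \emph{tree presentation} is one whose left and right graphs are trees. If $|\cR|<|\cS|$, this is equivalent to Condition~(a). In the rest of this section, $M$ and $G$ are defined by a tree presentation.

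\begin{theorem}[Adian {\cite[Theorem II.4]{Adian}}]\label{adian}
If the left and right graphs of a presentation contain no cycle, then its monoid embeds in its group.
\end{theorem}

We thus view $M$ inside $G$. No nonempty word represents $1$, so $g\leq h\Leftrightarrow g^{-1}h\in M$ defines a left-invariant partial order on $G$, which extends left-divisibility. We write $\vee$ for least upper bounds. When a word beginning with $s$ is rewritten into a word beginning with $t$, its first letter follows a walk from $s$ to $t$ in the left graph. Hence:
\begin{equation}\label{walk}
\parbox{0.85\textwidth}{\emph{every relation on the geodesic from $s$ to $t$ in the left graph is applied, at some step, at the beginning of the word.}}
\end{equation}

The next two lemmata belong to the circle of ideas around Adian's theorem and word reversing; see \cite{LOS} for lcms in one-relator monoids. We include the proofs.

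\begin{lemma}\label{cd}
The group $G$ has cohomological dimension at most $2$.
\end{lemma}

\begin{proof}
The $2$-cells of the universal cover of the presentation complex are the pairs $(g,r)\in G\times\cR$. Given a nonzero $2$-cycle, choose $g$ minimal among the first coordinates of its cells. An edge starting at $g$ can lie on $(g',r)$ only if $g'\leq g$, and it lies on $(g,r)$ only as the first edge of a side. So the coefficients of the cells $(g,r)$ form a nonzero $1$-cycle in the left graph, which is impossible. The universal cover is therefore contractible.
\end{proof}

\begin{lemma}\label{lcm}
If $g\in M$ is represented by finitely many words, then any two left-divisors of $g$ have a right-lcm in $M$.
\end{lemma}

\begin{proof}
We argue by induction on the maximal length of a word for $g$. If two left-divisors of $g$ are right-multiples of the same letter, we cancel this letter and get their lcm by induction.

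Now let $h,h'\leq g$ have words beginning with distinct letters $s,t$. Let $r_1,\dots,r_k\in M$ be the values of the relations along the geodesic from $s$ to $t$. By \eqref{walk}, every common right-multiple of $s$ and $t$ is a right-multiple of each $r_i$. As $r_i$ and $r_{i+1}$ are right-multiples of a common letter, the first case yields successively $r_1\vee r_2,\dots,m=r_1\vee\dots\vee r_k$, and $m=s\vee t$. The first case then yields $h\vee m$ and $(h\vee m)\vee h'$. The latter is $h\vee h'$.
\end{proof}

\begin{prop}\label{test}
Suppose that a central element $\Delta$ of $M$ is represented by finitely many words, and that every generator occurs in one of them. Then $M$ is Garside, with Garside element $\Delta$.
\end{prop}

\begin{proof}
Since $gh=\Delta$ implies $hg=\Delta$, the left-divisors, right-divisors and factors of $\Delta$ form the same set $D$. It is finite and generates $M$. For $s,t\in D$, Lemma~\ref{lcm} gives $s\vee t=st'=ts'$ with $s',t'\in D$. Filling a grid with such squares shows that any $g,h\in M$ have a right-lcm, and that $g\vee h\in gD^k$ when $h\in D^k$.

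Taking $h=\Delta^k$, we see that all divisors of $\Delta^k$ lie in the finite set $D^k$. Every element divides some $\Delta^k$, hence has finitely many left-divisors. The prefixes of a word represent distinct elements, so the divisibility is Noetherian. Left-lcms exist by symmetry, and a gcd is obtained as the lcm of the finitely many common divisors.
\end{proof}

\begin{rmq}\label{reduced}
Assume that the divisibility is Noetherian and that some relation reads $t=v$ with $t\in\cS$. By \eqref{bad}, the word $v$ does not contain $t$. Eliminating $t$ contracts one edge in each graph, so we get a smaller tree presentation of $M$. We may thus assume that all sides have length at least $2$. Then $\cS$ is the set of atoms.
\end{rmq}

\section{From the center to a Garside element}\label{sec:center}

\subsection{An action on a tree}

\begin{lemma}\label{tree}
Let $G$ be a finitely generated non-abelian group of cohomological dimension at most $2$, with nontrivial center. Then the center is an infinite cyclic group $\langle z\rangle$. Moreover $G$ acts on a locally finite tree $T$, with finite quotient and infinite cyclic stabilizers, in such a way that $z$ acts trivially and no end of $T$ is fixed by $G$.
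\end{lemma}

\begin{proof}
The group $G$ is not free, so it has dimension $2$. By \cite[Theorem C]{Krop}, a finitely generated group of cohomological dimension $2$, with an infinite cyclic subgroup meeting all its conjugates nontrivially, is the fundamental group of a finite graph of infinite cyclic groups. Let $T$ be a minimal invariant subtree of the Bass--Serre tree. It is locally finite.

If some central element is hyperbolic, then $T$ is its axis and $G$ acts by translations. So $G=\Z\rtimes\Z$ is the Klein bottle group $\langle x,y\mid x^2=y^2\rangle$, and the tree of this amalgam has the required properties.

Otherwise every central element fixes a nonempty invariant subtree, hence all of $T$. The center is then an infinite cyclic group $\langle z\rangle$, of bounded index in the vertex stabilizers. Suppose that $G$ fixes an end. The stabilizers increase along a ray to this end, so they are eventually equal to a cyclic group $C$. This is the kernel of the Busemann homomorphism $G\to\Z$, and it is central since it contains $z$. Hence $G$ is abelian, a contradiction.
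\end{proof}

\subsection{The monoid meets the center}

In this subsection, $M$ is defined by a tree presentation and has Noetherian divisibility, and $G$ is non-abelian with nontrivial center. By Lemma~\ref{cd} we may take $z$ and $T$ as in Lemma~\ref{tree}.

\begin{lemma}\label{ends}
There is $f\in M$ such that $fz^m\in M$ for infinitely many $m\in\Z$.
\end{lemma}

\begin{proof}
View $M$ as a graph, with an edge between $g$ and $gs$ for $s\in\cS$. We first show by induction on $|F|$ that $M\setminus F$ is connected, for every finite set $F$ closed under taking left-divisors. Let $g$ be maximal in $F$, so that $(M\setminus F)\cup\{g\}$ is connected by induction. The neighbors of $g$ in this set are the elements $gs$. A relation $s\cdots=t\cdots$ joins $gs$ to $gt$ by a path in $gM\setminus\{g\}\subseteq M\setminus F$. As the left graph is connected, removing $g$ preserves connectedness.

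Suppose that the lemma fails, and fix a vertex $o$ of $T$. Since $\langle z\rangle$ has finite index in the stabilizer of $o$, the map $g\mapsto go$ is finite-to-one on $M$. Put $C=\max_{s\in\cS}d(o,so)$. Let $F_n$ be the finite set of left-divisors of the elements $g\in M$ with $d(o,go)\leq n+C$. The geodesic between the images of two adjacent elements of $M\setminus F_n$ avoids the ball of radius $n$ about $o$. So $M\setminus F_n$ is mapped into a single component of the complement of this ball.

These nested components define an end $\omega$, to which the family $(go)_{g\in M}$ converges. For $s\in\cS$, the infinite subfamily indexed by $sM$ converges both to $\omega$ and to $s\omega$. Hence $G$ fixes $\omega$, contrary to Lemma~\ref{tree}.
\end{proof}

\begin{lemma}\label{convex}
Let $\zeta\in G$ be central. If $1$ and $\zeta$ have a common upper bound, then $1\vee\zeta^j$ exists and equals $(1\vee\zeta)^j$ for all $j\geq1$.
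\end{lemma}

\begin{proof}
If $h$ is an upper bound of $1$ and $\zeta$, then $\zeta h^{-1}$ is a lower bound. After translating this lower bound to $1$, Lemma~\ref{lcm} shows that $c=1\vee\zeta$ exists. We have $gc=g\vee g\zeta$ for all $g\in G$. As $\zeta$ is central, induction gives $c^j=\bigvee_{0\leq i\leq j}\zeta^i$. In particular $e=1\vee\zeta^j$ exists, by the first argument. Finally
\[c^je=c^j\vee c^j\zeta^j=\bigvee_{0\leq i\leq 2j}\zeta^i=c^{2j},\]
so $e=c^j$.
\end{proof}

\begin{prop}\label{central}
The monoid $M$ contains $z^m$ for some $m\neq0$.
\end{prop}

\begin{proof}
Take $f$ as in Lemma~\ref{ends}. Replacing $z$ by $z^{-1}$ if needed, we have $z^{-m}\leq f$ for infinitely many $m>0$. The corresponding elements $1\vee z^{-m}$ are left-divisors of $f$, so two of them coincide, say $c=1\vee z^{-m}=1\vee z^{-m'}$ with $m<m'$. By Lemma~\ref{convex}, $c^{m'}=1\vee z^{-mm'}=c^m$. As $c\in M$, this forces $c=1$, that is, $z^m\in M$.
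\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of {\rm(1)}]
Let $M$ be Garside. Any two generators have a common right-multiple and a common left-multiple, which gives (a). Condition (b) is part of the definition. A central power of $\Delta$ which is a multiple of all generators satisfies (c).

Conversely, assume (a), (b) and (c). By Remark~\ref{reduced} we may suppose that the generators are atoms. If $G$ is abelian, apply Proposition~\ref{test} to the product of all generators. Otherwise Proposition~\ref{central} provides a central element $\Delta\neq1$ in $M$. The elements dividing some power of $\Delta$ form a submonoid $M'$, closed under taking factors. For a word $w$, let $\nu(w)$ be the number of its letters which are not in $M'$.

\emph{For $s\in\cS$, we claim that $\nu$ is constant on the words representing $s\Delta$.} If $s\in M'$, it is constantly $0$. Let $s\notin M'$. Then $s\Delta\notin M'$, so a word for $s\Delta$ reads $gth$, with $\nu(g)=0$ and $t$ a letter outside $M'$. Both $gt$ and $\Delta$ left-divide $\Delta s$ and $\Delta gt$. So $gt\vee\Delta=\Delta c$ with $c\leq s$ and $c\leq gt$. We have $c\neq1$ since $gt\notin M'$, hence $c=s$. Writing $gt=se$ in $M$, we get $eh=\Delta$, so $\nu(h)=0$. Thus $\nu(gth)=1$, proving the claim.

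Fix a word $\delta$ for $\Delta$. Every edge of the left graph separates the first letter of $\delta$ from some generator $s$. By \eqref{walk}, the corresponding relation is used in rewriting $s\delta$ into $\delta s$. By the claim, $\nu$ takes the same value on its two sides. So $\nu$ induces a homomorphism $G\to\Z$, nonnegative on $M$. It vanishes on $\Delta$, hence on the cyclic center. By (c) it is zero. Thus $M'=M$, and Proposition~\ref{test} applies to a power of $\Delta$.
\end{proof}

\begin{proof}[Proof of {\rm(2)} and {\rm(3)}]
Choose the generator $z$ of the center so that $z^m\in M$ for some $m>0$. As $M$ is Garside, $1$ and $z^{-1}$ have a common upper bound. Lemma~\ref{convex} gives $(1\vee z^{-1})^m=1$, so $z\in M$.

Let $s$ be an atom. Then $s\vee z=zc$ with $c\leq s$. If $s\not\leq z$, then $s\vee z=zs$, so $s\leq z^k$ implies $s\leq z^{k-1}$ for all $k\geq1$. This is absurd, as $s$ divides some power of $z$. Hence $z$ is a Garside element by Proposition~\ref{test}.

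For (3), the abelianization of $G(p,q)$ is $\Z$, and the central element $x^p$ has nonzero image in it. So (c) holds.
\end{proof}

\begin{proof}[Proof of {\rm(4)}]
One inclusion follows from (1) and Lemma~\ref{cd}. For the other one, the abelian groups $\Z$ and $\Z^2$ are clear. In the non-abelian case, consider the graph of groups given by Lemma~\ref{tree}, and choose generators $x_v$ of the vertex groups with $x_v^{m_v}=z$ and $m_v>0$.

An edge of a spanning tree gives a relation $x_u^i=x_v^j$. Any other edge gives a generator $t$ and a relation $tx_u^it^{-1}=x_v^j$. In both cases we may take $i,j>0$, and $i/m_u=j/m_v$. For an edge of the second kind, add a generator $t'$ and replace the relation by $t't=x_u^i$ and $tt'=x_v^j$. We obtain a tree presentation of the group. It is homogeneous for the positive rational weights $x_v\mapsto 1/m_v$ and $t,t'\mapsto i/(2m_u)$. A homomorphism to $\Z$ which is nonnegative on the generators and kills $z$ kills all the $x_v$, $t$ and $t'$. So (1) applies.
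\end{proof}

Condition (c) cannot be weakened to the nontriviality of the center, as the monoid $\langle a,b\mid ab^2=b^2a\rangle$ of \cite[Section~6]{Gobet1} shows. With one relation, all exceptions are of this kind, and we get a monoid counterpart of Picantin's theorem \cite{Pic2}.

\begin{cor}
Let $U,V$ be words of length at least $2$ with distinct first letters and distinct last letters. The monoid $\langle a,b\mid U=V\rangle$ is Garside if and only if its divisibility is Noetherian, its group has nontrivial center, and the relation is not of the form $ab^k=b^ka$ or $ba^k=a^kb$ with $k\geq2$.
\end{cor}

\begin{proof}
The center of the group $\langle a,b\mid ab^k=b^ka\rangle$, $k\geq2$, is $\langle b^k\rangle$, so (c) fails for it. Conversely, suppose that the divisibility is Noetherian and the center nontrivial, but that the monoid is not Garside. In the proof of (1), $M'$ then contains exactly one letter, say $b$, and $\nu(U)=\nu(V)=1$. So the relation is $ab^i=b^ja$. A power of $b$ is central, whence $i=j$, and $i\geq2$ as the group is not abelian.
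\end{proof}

\section{Garside monoids with two atoms for torus knot groups}\label{sec:two}

\subsection{The list}

Define two operations on pairs of elements of a group:
\[\sL\colon(a,b)\mapsto(a,ba^{-1}),\qquad \sR\colon(a,b)\mapsto(ab^{-1},b).\]
For a word $w$ in $\sL$ and $\sR$, let $M(a,b;w)$ be the submonoid generated by the pair obtained from $(a,b)$ by applying the letters of $w$ from left to right. This monoid increases when $w$ is extended.

On relations, $\sL$ acts by the Sturmian morphism $\theta\colon a\mapsto a,\ b\mapsto ba$, followed by the cancellation of the final $a$. Thus $U=V$ becomes $U'=V'$, where $U'a=\theta(U)$ and $V'a=\theta(V)$. The operation $\sR$ is symmetric. As long as we get a tree presentation, it presents $M(a,b;w)$, by Theorem~\ref{adian}.

\begin{theorem}\label{two}
Let $p\geq3$ and $q\geq2$ range over coprime integers, in either order, and put $K=\lfloor(p-1)/2\rfloor$. Up to isomorphism, the Garside monoids with two atoms whose group of fractions is a torus knot group are the following. Here $w'$ is an arbitrary word, and $l,m\geq0$.
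\begin{enumerate}
\item In $G(p,q)$, the monoids $M(x,y;w)$, where $w$ is a prefix, possibly empty, of one of the words
\[\begin{array}{ll}
\sL^K\sR & \text{if } q=2,\\
\sL^k\sR w'\ \ (1\leq k<K),\quad \sL^K\sR^l & \text{if } q\geq3,\\
\sL^K\sR^l\sL w'\ \ (l\geq2),\quad \sL^K\sR\sL\sR^m & \text{in addition, if $q=3$ and $p$ is even.}
\end{array}\]
\item For $q=2$ and $K\geq2$, in the group
\begin{equation}\label{exc}
\langle\,a,b\mid (ab)^ta=(baab)^K\,\rangle\cong G(p,2),
\end{equation}
the monoids $M(a,b;w')$ for $t\geq3$, and $M(a,b;\sR^m)$ for $t=2$.
\end{enumerate}
\end{theorem}

To check the isomorphism in \eqref{exc}, put $U=(ab)^ta$, $x=baab$ and $y=Uab$. Then $(U,y)$ is a basis of the free group and $y^2=U^2x$ as words. So the relation $U=x^K$ presents $\langle x,y\mid x^{2K+1}=y^2\rangle$.

\subsection{Reduction to two kinds of relations}

Let $F$ be the free group on $a,b$. We use the following classical facts; see \cite[Section~I.4]{LS}, \cite[Chapter~1]{Lo1} and \cite[Chapter~2]{Lo2}.

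\begin{enumerate}
\item[(F1)] Up to simultaneous conjugation and inversion of its members, every basis of $F$ consists of positive words in $a$ and $c$, for some $c\in\{b,b^{-1}\}$. Indeed $\mathrm{Out}(F)=\mathrm{GL}_2(\Z)$, and every matrix of this group becomes nonnegative after changing the signs of some rows and columns.
\item[(F2)] A basis of positive words in $a,c$ can be conjugated, by cyclic shifts, to one whose members have distinct first letters. By Nielsen reduction, the latter is $\{a,c\}$, or consists of products of $a$ and $ca$, or consists of products of $c$ and $ac$. So, unless the basis is $\{a,c\}$, one of $aa$, $cc$ occurs in no positive product of its members.
\item[(F3)] Consequently, in a cyclically reduced primitive word each letter has a constant sign, and one of the two letters only has exponents $\pm1$.
\item[(F4)] (Fine--Wilf) A word with periods $m,n$ and length at least $m+n$ has period $\gcd(m,n)$.
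\end{enumerate}

We also need the following theorem.

\begin{theorem}[Zieschang \cite{Zie}, Collins \cite{Col}]\label{collins}
The generating pair of a two-generator one-relator presentation of $G(p,q)$ is Nielsen equivalent to $(x^r,y)$ or to $(x,y^r)$ for some integer $r$.
\end{theorem}

The end of the next proof solves a word equation which is a special case of those studied in \cite{BLR}.

\begin{lemma}\label{minimal}
Let $\langle a,b\mid U=V\rangle$ be a tree presentation of $G(p,q)$ whose monoid has Noetherian divisibility. Assume that $aa$ occurs in $U$ or $V$, and that so does $bb$. Up to exchanging $a$ and $b$, the relation is $a^p=b^q$, or it is $(ab)^ta=(baab)^K$ with $t\geq1$ and $K\geq2$.
\end{lemma}

\begin{proof}
If $U$ and $V$ are powers of letters, their exponents are $p$ and $q$, as one sees on the quotient of the group by its center. Assume that they are not. Then some letter occurs with both signs in the cyclically reduced word $UV^{-1}$. As a cyclic word, $UV^{-1}$ has exactly two sign changes.

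\emph{Step 1: choice of a basis.} By Theorem~\ref{collins}, after possibly exchanging $p$ and $q$, the group $F$ has a basis $(\alpha,\beta)$ mapping to $(x^r,y)$. Here $r$ is prime to $p$. So $F'=\langle\alpha,\beta^q\rangle$ maps onto $\langle x\rangle\cong\Z$, and the kernel is the normal closure in $F'$ of a primitive element $\varpi$ of $F'$. Since $F=F'*_{\langle\beta^q\rangle}\langle\beta\rangle$, killing $\varpi$ in $F$ gives $G(p,q)$. Two elements of $F$ with the same normal closure are conjugate up to inversion, by Magnus's theorem \cite[Proposition~II.5.8]{LS}. Hence
\begin{equation}\label{prim}
UV^{-1}\text{ is conjugate to a primitive element of }\langle\alpha,\beta^q\rangle.
\end{equation}
Fix $c$ as in (F1). Among the bases of positive words in $a,c$ which satisfy \eqref{prim}, choose one with $|\alpha|$ minimal, and shift it so that its first letters differ. By (F3) it is not $\{a,c\}$. The two remaining cases of (F2) are symmetric, so we assume that $\alpha$ and $\beta$ are products of $a$ and $ca$.

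\emph{Step 2: the shape of $\varpi$.} Write $\beta^q=B\alpha^k$ as words, with $k\geq0$ maximal. Then $B$ is nonempty, begins like $\beta$, and does not have $\alpha$ as a suffix.

Nor is $B$ a suffix of $\alpha$. For $k=0$ the basis $(\alpha\beta^{-q},\beta)$ would contradict minimality. For $k\geq1$ the word $\beta^q$ would have periods $|\alpha|$ and $|\beta|$. As $\alpha$ and $\beta$ do not commute, (F4) would give $|\alpha|>(q-1)|\beta|\geq q|\beta|/2$. Then $k=1$ and $|B|<|\alpha|$, and the basis $(B,\beta)$ would contradict minimality.

So $\alpha=e_1d$ and $B=e_2d$, where $e_1,e_2$ are nonempty, with distinct first letters and distinct last letters. Write the primitive element of \eqref{prim} as a cyclically reduced word $\varpi$ in $\alpha$ and $B$. When we expand it in $a$ and $c$, only the factors $dd^{-1}$ cancel. Neither $\alpha$ nor $B$ contains $cc$. If $d$ were nonempty, it would end with $a$, and $c^{\pm2}$ could not occur in $UV^{-1}$. Hence $d$ is empty. So $\alpha$ ends with $a$ and $B$ ends with $c$, and $k\geq1$. Since $B\alpha$ does not contain $cc$, the word $\alpha$ begins with $a$, and $B$ begins with $c$.

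By (F3) and our initial assumption, $\alpha$ and $B$ both occur in $\varpi$, with opposite signs. The factor $c^{\pm2}$ can only come from $B^{\pm2}$. By (F3) again, $\alpha^{\pm2}$ does not occur in $\varpi$, so $aa$ must be a factor of $\alpha$ or of $B$, hence of $\beta^q$. If $k=1$, then $(B,\beta)$ is a positive basis, other than $\{a,c\}$, whose products contain both $cc$ and $aa$. This contradicts (F2), so $k\geq2$.

\emph{Step 3: conclusion.} Applying (F4) to the suffix $\alpha^k$ of $\beta^q$ gives $|\beta|>(k-1)|\alpha|$. Write $\beta=e\alpha^{k-1}$, with $e$ nonempty. Then $|B|=q|\beta|-k|\alpha|\geq2$, so $B$ contains $a$. If $c=b^{-1}$, the factor $B^{\pm2}$ would already have four sign changes. So $c=b$. Counting sign changes again, the relation is $\alpha=B^K$ for some $K\geq2$.

By \eqref{bad}, $\alpha$ is not a factor of $B$. But $B\alpha=\beta^{q-1}e$ begins with $e\alpha$, and this prefix lies inside $B$ unless $(q-1)|\beta|<2|\alpha|$. Hence $q=k=2$ and $|e|<|\alpha|$. Now $B\alpha=e\alpha e$, so $B=ee'$ with $e'\alpha=\alpha e$. The solutions of the last equation are $e'=fg$, $e=gf$, $\alpha=(fg)^tf$. The words $f,g$ generate $F$, so they form a basis, and $t\geq1$. From $\alpha$ we see that $f$ begins and ends with $a$. From $B=gffg$ we see that $g$ begins and ends with $b$. By (F2), $f=a$ and $g=b$.
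\end{proof}

\begin{prop}\label{reduction}
A Garside monoid with two atoms and with group $G(p,q)$ is of the form $M(a,b;w)$, where $(a,b)$ is the generating pair of one of the presentations of Lemma~\ref{minimal}.
\end{prop}

\begin{proof}
The right-lcm of the atoms of such a monoid $M$ gives a tree presentation $\langle a,b\mid U=V\rangle$. If Lemma~\ref{minimal} does not apply, then $bb$, say, occurs in neither side. So $Ua=\theta(U_0)$ and $Va=\theta(V_0)$ for words $U_0,V_0$ with the same first and last letters as $U,V$. By Theorem~\ref{adian}, the relation $U_0=V_0$ presents the proper submonoid $M_0$ of $M$ generated by $a$ and $ba$, and $M=M(a,ba;\sL)$. The divisibility in $M_0$ is Noetherian, so $M_0$ is Garside by Theorem~\ref{main}(3). By Theorem~\ref{main}(2), both monoids are generated by the divisors of the same generator $z$ of the center. We conclude by induction on the number of these divisors.
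\end{proof}

\subsection{The listed monoids are Garside}

From now on $z=x^p=y^q$. Consider a presentation of $G(p,q)$ with a relation $U=V$ of the form $U=aPa$, $V=bQb$. Let $\cW$ be a finite set of words representing $z$, taken up to cyclic permutation. An \emph{occurrence} in $\cW$ means an occurrence in one of the bi-infinite periodic words defined by its elements. We call $\cW$ \emph{closed} if $U$ occurs in it, and if every occurrence of $U$ or $V$ fits within one period and gives an element of $\cW$ when it is replaced by the other side. A closed set contains all the words for $z$. So, if one exists, the monoid is Garside by Proposition~\ref{test}.

We call $P$ \emph{good} if all its occurrences in $\cW$ are preceded and followed by $a$. Similarly, $Q$ is \emph{good} if all its occurrences are preceded and followed by $b$. Consider the conditions
\begin{enumerate}
\item[$(*_\sL)$] $P$ is good, and it begins and ends with $b$;
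\item[$(*_\sR)$] $Q$ is good, and it begins and ends with $a$.
\end{enumerate}

\begin{lemma}\label{fold}
Let $\cW$ be closed and satisfy $(*_\sL)$. After applying $\sL$, the set $\theta(\cW)$ is closed and satisfies $(*_\sL)$. If $Q$ is good in $\cW$, then $\theta(\cW)$ also satisfies $(*_\sR)$. The symmetric statements hold for $\sR$.
\end{lemma}

\begin{proof}
The new sides are $U'=a\theta(P)$ and $V'=ba\theta(Q)b$. In $\theta(\cW)$, every $a$ ends one of the blocks $a$, $ba$, and every $b$ begins one. So an occurrence of $V'$ comes from an occurrence of $V$. An occurrence of $U'$ comes from an occurrence of $P$, hence of $U$, as $P$ is good. Replacements correspond under $\theta$, so $\theta(\cW)$ is closed.

The word $P'=\theta(P)a^{-1}$ begins and ends with $b$, and it is good because $bb$ does not occur in $\theta(\cW)$. The word $Q'=a\theta(Q)$ begins and ends with $a$. Its occurrences come from those of $Q$, so it is good if $Q$ is.
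\end{proof}

Hence $(*_\sR)$ allows us to append any power of $\sR$, and $(*_\sL)$ and $(*_\sR)$ together allow us to append any word. Below, a \emph{run} is a maximal factor containing neither $aa$ nor $bb$.

\medskip
\noindent\textbf{The words $\sL^k$, $1\leq k\leq K$.} Here $x=a$, $y=ba^k$, and the relation is $a^{p-k}=(ba^k)^{q-1}b$. As $p-k>k$, the set $\{a^p,(ba^k)^q\}$ is closed.

If $q\geq3$, then $Q=a^k(ba^k)^{q-2}$ satisfies $(*_\sR)$, which gives the words $\sL^K\sR^l$. If moreover $k<K$, then $P=a^{p-k-2}$ is longer than $a^k$, hence good. After one $\sR$ both conditions hold, which gives the words $\sL^k\sR w'$.

If $q=2$, then $\sL^K\sR$ gives $(ab)^Ka=b(ab)^K$. This is a dihedral Artin monoid, which is Garside.

\medskip
\noindent\textbf{The words $\sL^K\sR^l\sL$, $l\geq1$, for $q=3$ and $p=2K+2$.} Put $X=a(ba)^l$ and $Y=a(ba)^{l+1}$. Then $x=X$, and
\begin{equation}\label{even}
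U=X^{K+1},\qquad V=ba\,X^{K-1}YX^{K-1}ab.
\end{equation}
Let $\cW=\{UU,UV,VV\}$. Cyclically, the decompositions of these words into runs are
\[X^{2K+2},\qquad (X^{K-1}Y)^3,\qquad (ba\cdot X^{K-1}YX^{K-1}\cdot ab)^2.\]
An occurrence of $U$ consists of $K-1$ full runs $X$, between a run ending with $X$ and a run beginning with $X$. An occurrence of $V$ is centered on a run $Y$. So, up to the rotational symmetries of the three cyclic words, the only occurrences are those visible in the expressions $UU$, $UV$, $VV$. Hence $\cW$ is closed.

Every occurrence of $Q$ is centered on a run $Y$ as well, so $(*_\sR)$ holds. The word $P=(ba)^lX^{K-1}(ab)^l$ is good for $l\geq2$, since its ends do not fit in the runs $ba$ and $ab$. So $(*_\sL)$ holds for $l\geq2$. This gives the last line of Theorem~\ref{two}(1).

\medskip
\noindent\textbf{The relations \eqref{exc}, $t\geq2$.} Put $u=ab$, $v=ba$ and $U_j=(ab)^ja$. Then $U=U_t$, $V=(vu)^K$ and $U_{j+1}=uU_j=U_jv$. Let $\cW$ consist of
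\[W_0=(vu)^{2K+1},\quad W_1=U_{t+2}(uv)^K,\quad W_2=U_{t+1}^2,\quad W_3=(Vu)^2,\quad W_4=(Vv)^2.\]
Their runs are among $u$, $v$, $uu$, $vv$, $U_{t+1}$, $U_{t+2}$. The word $U$ has length at least $5$, so it only occurs inside the last two. An occurrence of $V$ consists of the full runs $(uv)^{K-1}$, between a run ending with $v$ and a run beginning with $u$. Up to rotation, the occurrences and the results of the replacements are therefore as follows.
\[\begin{array}{c|l|l}
 & \text{occurrences of } U & \text{occurrences of } V\\ \hline
W_0 & \text{none} & V(vu)^{K+1}\to W_1\\
W_1 & uUv(uv)^K\to W_0,\ \ uuU(uv)^K\to W_3, & U_{t+1}Vv\to W_2,\ \ uVU_{t+1}\to W_2\\
 & Uvv(uv)^K\to W_4 & \\
W_2 & uUU_{t+1}\to W_1,\ \ UvU_{t+1}\to W_1 & \text{none}\\
W_3 & \text{none} & VuVu\to W_1\\
W_4 & \text{none} & VvVv\to W_1
\end{array}\]
As $W_0=x^p$, all these words represent $z$, and $\cW$ is closed. The word $Q$ begins and ends with $aa$, and $aaa$ does not occur, so $(*_\sR)$ holds. If $t\geq3$, then $P=(ba)^{t-1}b$ only occurs inside the runs $U_{t+1}$ and $U_{t+2}$, which begin and end with $a$. So $(*_\sL)$ holds too. This gives the monoids of Theorem~\ref{two}(2).

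\subsection{The other monoids are not Garside}

Call a submonoid of $G(p,q)$ \emph{obstructed} if it lies in no Garside monoid with group of fractions $G(p,q)$. This happens if it satisfies an equality \eqref{bad}. It also happens if it contains $g\neq1$ and a conjugate $h$ of $g^{-1}$. Indeed, in a Garside monoid the conjugating element can be made positive by a central factor, which produces an equality \eqref{bad}.

If $M(a,b;w)$ is obstructed, so are the monoids given by all extensions of $w$. By Proposition~\ref{reduction}, it remains to obstruct the shortest words missing from the list. We will use that
\begin{equation}\label{conj}
aba^{-1}\in M(a,b;\sR^m\sL)\qquad\text{for all } m\geq0.
\end{equation}
Indeed, this monoid is generated by $a'=ab^{-m}$ and $ba'^{-1}$, and their product is $aba^{-1}$.

For the pair $(x,y)$, exchanging $p$ and $q$ lets us assume that the word begins with $\sL$. We allow $p=2$, $K=0$, in which case the first item below applies. Put $\gamma(i,j)=y^jx^{-i}$. It is nontrivial for $0<j<q$, and its inverse $x^{i-p}y^{q-j}$ is conjugate to $\gamma(p-i,q-j)$. The monoid $M(x,y;\sL^k)$ contains $\gamma(i,j)$ for $i\leq k$ and $j\geq1$.

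\begin{itemize}
\item \emph{The word $\sL^{K+1}$.} The monoid contains $\gamma(K+1,1)$ and $\gamma(p-K-1,q-1)$.

\item \emph{The words $\sL^k\sR$, $1\leq k<K$, for $q=2$.} The monoid contains $x^{k+1}y^{-1}$, hence $x^Ky^{-1}$ and $x^{K+1}y^{-1}=x^{-K}y$. The last element is conjugate to the inverse of $x^Ky^{-1}$.

\item \emph{The words $\sL^K\sR\sL$ and $\sL^K\sR\sR$, for $q=2$.} The monoid contains $ba^{-1}$ or $ab^{-1}$, where $a,b$ are the Artin generators obtained after $\sL^K\sR$. Conjugation by $(ab)^Ka$ exchanges $a$ and $b$, so it inverts these elements.

\item \emph{The words $\sL^K\sR^l\sL$, $K,l\geq1$, for $q\geq3$, except when $q=3$ and $p$ is even.} Apply \eqref{conj} to $(a,b)=(x,yx^{-K})$. The monoid contains $\gamma(K+1,2)=ba^{K-1}\cdot aba^{-1}$, hence $\gamma(K+1,j)$ for all $j\geq2$. If $p=2K+1$, use $\gamma(K,1)$ and $\gamma(K+1,q-1)$. If $p=2K+2$ and $q\geq4$, use $\gamma(K+1,2)$ and $\gamma(K+1,q-2)$.

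\item \emph{The words $\sL^K\sR\sL\sR^m\sL$, for $q=3$ and $p$ even.} For $l=1$, the relation \eqref{even} reads $aPa=PaP$ with $P=baX^{K-1}ab$. Conjugation by $aPa$ exchanges $a$ and $P$, so it inverts the nontrivial element $Pa^{-1}$. This element is in the monoid by \eqref{conj}.
\end{itemize}

Finally consider \eqref{exc}, with the notation $U,V,u,v,x$ introduced above. For $t=1$ we have
\[aU=aV=Uab\,x^{K-1}=Vab\,x^{K-1}=x^{K-1}b\cdot aU\cdot bx^{K-1},\]
which is an equality \eqref{bad}. For $t=2$, the monoid $M(a,b;\sR^m\sL)$ contains $h=aba^{-1}$ by \eqref{conj}. We have $uvv=hU=hV$ and $uuv=Ua^{-1}v=Va^{-1}v$. So $W=uvvuv$ satisfies
\[W=hVuv=h(vu)^{K-1}v\cdot Va^{-1}v=h(vu)^{K-2}v\cdot W\cdot(uv)^{K-2}hv,\]
and the monoid is obstructed. This completes the proof of Theorem~\ref{two}.

\begin{proof}[Proof of Theorem~\ref{main2}]
For $\B_3$, the list consists of the empty word, $\sL$ and $\sL\sR$, for $(p,q)=(3,2)$. They give $a^3=b^2$, $a^2=bab$ and $aba=bab$. The atoms have lengths $\{2,3\}$, $\{2,1\}$ and $\{1,1\}$ in the abelianization, so these monoids are not isomorphic.

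For any other torus knot group the list contains an infinite chain: the words $\sL^K\sR^l$ if $p,q\geq3$, and the words $\sR^m$ of part (2) if $q=2$. Each step decomposes an atom, so it strictly enlarges the monoid. By Theorem~\ref{main}(2), it strictly increases the number of divisors of the generator of the center, which is an isomorphism invariant.
\end{proof}

\section{Homogeneous structures and the braid group}\label{sec:hom}

Let $M$ be a homogeneous Garside monoid for $G(p,q)$ with fewer relations than generators. By Theorem~\ref{main} and Remark~\ref{reduced}, it has a tree presentation $\langle\cS\mid\cR\rangle$ on its atoms. After normalization, its length function is an abelianization map $\lambda\colon G(p,q)\to\Z$, and its central Garside element $z$ has $\lambda(z)=pq$. For $r\in\cR$, let $\lambda(r)$ be the length of either side. Put $N=(p-1)(q-1)$.

\begin{lemma}\label{excess}
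We have $\sum_{r\in\cR}\lambda(r)-\sum_{s\in\cS}\lambda(s)=N-1$.
\end{lemma}

\begin{proof}
Consider the Alexander matrix of the presentation. Its entry $(r,s)$ is a polynomial in a variable $\tau$, of degree at most $\lambda(r)-\lambda(s)$. The constant terms form an oriented incidence matrix of the left graph. The coefficients of $\tau^{\lambda(r)-\lambda(s)}$ form one of the right graph. Delete the column of a generator $s_0$. Both graphs are trees, so the resulting determinant has nonzero constant term and degree $\sum_r\lambda(r)-\sum_{s\neq s_0}\lambda(s)$.

Up to a unit, this determinant is the Alexander polynomial of the knot, which has degree $N$, multiplied by $(\tau^{\lambda(s_0)}-1)/(\tau-1)$; see \cite[Chapter~9]{BZ}. Comparing degrees gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(1)]
Root the left graph at an atom $s_0$ of minimal length. Sending an edge $r$ to its endpoint $s(r)$ farther from the root is a bijection $\cR\to\cS\setminus\{s_0\}$, and
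\begin{equation}\label{ineq}
\lambda(r)\geq\lambda(s(r))+\lambda(s_0).
\end{equation}
By Lemma~\ref{excess} we get $(|\cS|-2)\lambda(s_0)\leq N-1$, so $|\cS|\leq N+1$. All atoms divide $z$, so \eqref{walk} shows that the value of every relation divides $z$. Hence all sides have at most $pq$ letters, and only finitely many presentations are possible.

It remains to realize all numbers of atoms. Suppose that a relation reads $uu'=vv'$, with four nonempty words and $\lambda(u)<\lambda(v)$. Add a generator $t$, and replace the relation by $v=ut$ and $u'=tv'$. Each graph gains a leaf, the group is unchanged, and $\lambda(t)>0$. By Theorem~\ref{main}(3) we get a new Garside monoid, with at most one more atom. It strictly contains $M$, since $u\not\leq v$ in $M$ by \eqref{walk}.

Start from $x^p=y^q$ and iterate, eliminating redundant generators at each step. The number of divisors of $z$ increases, so the process stops, by the finiteness just proved. At that point every relation has the form $ss'=tt'$, with four atoms and $\lambda(s)=\lambda(t)$. As the left graph is connected, all atoms have length $1$, and Lemma~\ref{excess} gives $|\cS|=N+1$. Every intermediate number of atoms has therefore been attained.
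\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(2)]
Here $N=2$. By (1) and Theorem~\ref{main2}, we need only treat the case of three atoms $a,b,c$, with $\lambda(a)\leq\lambda(b)\leq\lambda(c)$. Then $\lambda(a)=1$, and \eqref{ineq} is an equality, as is its analogue for the right graph. So the relations have lengths $\lambda(b)+1$ and $\lambda(c)+1$. Recall that $\B_3$ has abelianization $\Z$.

If $\lambda(c)>\lambda(b)$, then $c$ does not occur in the shorter relation, and the longer one is $cs=s'c$ with $s,s'\in\{a,b\}$. The exponent sum of $c$ is then a homomorphism independent of $\lambda$, which is impossible. If $\lambda(b)=\lambda(c)>1$, the four sides are $ab$, $ba$, $ac$, $ca$, and the exponent sum of $a$ gives the same contradiction. So all atoms have length $1$, and all sides have two letters.

Each atom occurs as a first letter and as a last letter, and there are eight occurrences in total. So some atom, say $c$, occurs exactly twice. Suppose that both occurrences are in the same relation. Then the other relation is $ab=ba$ or $a^2=b^2$, which is trivial modulo $2$ in the abelianization. This contradicts $H_1(\B_3;\Z/2)=\Z/2$.

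Hence the relations are $cs=u$ and $s'c=v$, where $s,s'\in\{a,b\}$ and $u,v$ are words in $a,b$. Eliminating $c$ from the group presentation gives $s'u=vs$. This is a homogeneous tree presentation of $\B_3$ with two generators of length $1$. By Theorems~\ref{main} and~\ref{main2}, it is $aba=bab$. Up to exchanging $a$ and $b$, the relations of $M$ are thus $cb=ba=ac$. They define the Birman--Ko--Lee monoid \cite{BKL}.
\end{proof}

\begin{rmq}
For $n\geq3$ the braid group $\B_{n+1}$ contains $\Z^3$. By Theorem~\ref{main}(4), none of its Garside monoids has fewer relations than generators. So a construction with the shape of $M_n$ has to replace $\B_{n+1}$ by another group, as happens in \cite{Gobet1}.
\end{rmq}

Theorem~\ref{main} applies to any number of generators, but our explicit lists do not cover non-homogeneous monoids with three or more atoms. In particular, we do not know the answer to the following.

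\begin{question}
Is every Garside monoid for $\B_3$ with fewer relations than generators homogeneous, and hence one of the four monoids of Theorem~\ref{main3}?
\end{question}

\end{document}
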